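\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathscr I}

\begin{document}

\title[Young equations with singularities]{Young equations with singularities via an explicit sewing map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Addona, Lorenzi and Tessitore on global existence and uniqueness for the Young equation $dy(t)=Ay(t)dt+\sigma(y(t))dx(t)$ with an irregular initial datum. One argument covers their three sets of hypotheses on $\sigma$. When $\sigma$ is only locally Lipschitz continuous, it also requires less regularity of $x$.

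The proof rests on a formula which writes the sewing map as a series of ordinary convolutions with the semigroup. A single geometric series then accounts for both the singularity at the initial time and the gain of spatial regularity, and the equation is solved by one contraction on the whole time interval.
\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{pb}
dy(t)=Ay(t)dt+\sigma(y(t))dx(t),\quad t\in(0,T],\qquad y(0)=\psi,
\end{equation}
where $A$ generates a smoothing semigroup $(S(t))_{t\ge0}$ on a Banach space $X$ and $x$ is a real-valued $\eta$-H\"older continuous function, with $\eta>1/2$. A mild solution is a function $y$ such that
\begin{equation}\label{mild}
y(t)=S(t)\psi+\int_0^tS(t-r)\sigma(y(r))dx(r),\qquad t\in[0,T].
\end{equation}
The integral is of the kind introduced by Young \cite{You}, and is usually constructed through the sewing lemma of \cite{G04,FP}.

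Problem \eqref{pb} was studied in \cite{GLT,GT,ALT22}. In \cite{ALT22} the datum belongs to a space $X_\alpha$, intermediate between $X$ and $D(A)$, with $\alpha+\eta>1$. Addona, Lorenzi and Tessitore \cite{ALT} then proved global existence and uniqueness for $\psi\in X_\theta$, $0\le\theta\le\alpha$, in which case $\|y(t)\|_{X_\alpha}$ may blow up like $t^{\theta-\alpha}$. Their proof has three layers. A sewing map is built from the exactness of a complex of increments, a dyadic approximation, the removal of points from a partition and the comparison of partitions. The dyadic approximation is then repeated, with a truncation, for singular integrands. Finally, a local solution is glued to the one provided by \cite[Theorem 3.1]{ALT22}, and its regularity is obtained by a bootstrap.

Two other lines of work are close to this result. A sewing lemma for evolution families is proved in \cite{GHN}, and improper Young integrals of singular paths, without a semigroup, are studied in \cite{BFG}. Fractional calculus is used instead of sewing in \cite{MN,CGGS}. In particular, \cite{CGGS} allows every $\psi\in X$ and $\eta>1/2$, but it assumes that $X$ is a Hilbert space and that the nonlinearity has two bounded Fr\'echet derivatives on $X$, so it does not contain the theorem of \cite{ALT}.

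\medskip
Our purpose is to prove that theorem using only Bochner integrals, geometric series and the contraction principle. The first step is to average the Riemann sums of step $h$ over all translations of the grid. Unlike a single Riemann sum, this average has no preferred points, so the additivity of its limit is immediate and no partitions have to be compared. The averages of steps $h$ and $2h$ differ by an ordinary convolution with the semigroup. This gives formula \eqref{M} for the sewing map, from which its estimates can be read off.

The second step is to cut $(s,t)$ into intervals which shrink geometrically towards both endpoints. Each interval is at least as far from $s$ and from $t$ as it is long. The first fact absorbs the singularity of the integrand and the second one yields the smoothing, in the whole range needed to reach $D(A)$. Lastly, the increment $y(t)-S(t-s)y(s)$ does not see the singular term $S(t)\psi$. Its H\"older norm, with an exponential weight, is the only norm in the fixed point argument. No local solution, theory for regular data or bootstrap is needed.

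Several ingredients come from earlier work. The increment $\delta_S$ and the splitting \eqref{four} are taken from \cite{ALT}. Averaged increments define the forward integral of Russo and Vallois \cite{RV}, and are related to rough integrals in \cite{GORT}. Telescoping mollifications over dyadic scales is the method of proof of the reconstruction theorem in \cite{CZ}. Freezing the final time in the semigroup is used systematically in \cite{LG}. Dyadic summation towards a singular endpoint is a standard device; compare \cite{BFG}. Exponential weights are due to Bielecki \cite{Bie} and are applied to equations like \eqref{pb} in \cite{MN,CGGS}. Our contribution is formula \eqref{M}, for which we know no earlier source, and the resulting proof.

\smallskip
Section \ref{s2} constructs the convolution integral and recovers the singular sewing theorem \cite[Theorem 2.12]{ALT}. Section \ref{s3} proves the main result, Theorem \ref{main}, which contains \cite[Theorems 3.5 and 3.11]{ALT} and the existence and uniqueness part of \cite[Theorem 3.16]{ALT}. It ends with the regularity of the solution.

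\medskip
\paragraph{\bf Notation.}
We fix $T>0$, and all intervals $[a,b]$ have length at most $T$. We write $[a,b]^2_<=\{(s,t):a\le s\le t\le b\}$, and $(a,b]^2_<$ for its subset where $s>a$. The mesh of a partition $\Pi=\{s=t_0<\dots<t_n=t\}$ is $|\Pi|$, and $2^\Z=\{2^n:n\in\Z\}$. The letter $C$ denotes constants which depend only on $T$, on the exponents and on the constants in Hypotheses \ref{H1}. From Corollary \ref{cor} on they may also depend on $\|x\|_{C^\eta}$, and in Section \ref{s3} on $\sigma$ and $\|\psi\|_{X_\theta}$.

\section{The explicit sewing map and the singular convolution integral}\label{s2}

\subsection{Assumptions and increments}

\begin{hypotheses}\label{H1}
\begin{enumerate}[\rm(i)]
\item $(S(t))_{t\ge0}$ is a semigroup of bounded linear operators on the Banach space $X$, with generator $A$.
\item For some $\Lambda\ge2$, we are given Banach spaces $(X_\lambda,\|\cdot\|_\lambda)$, $\lambda\in[0,\Lambda)$, such that $X_0=X$, $X_1=D(A)$ and $X_\lambda\hookrightarrow X_\zeta$ if $\zeta\le\lambda$.
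\item For $t\in(0,T]$,
\begin{align}
\|S(t)\|_{\mathscr L(X_\zeta,X_\lambda)}&\le Ct^{\zeta-\lambda},&&0\le\zeta\le\lambda<\Lambda,\label{Sa}\\
\|S(t)-I\|_{\mathscr L(X_\lambda,X_\zeta)}&\le Ct^{\lambda-\zeta},&&0\le\zeta<\lambda\le1.\label{Sb}
\end{align}
\end{enumerate}
\end{hypotheses}

These are the assumptions of \cite{ALT}, without the injectivity of $S(t)$. They are in force throughout, and all spatial indices are understood to lie in $[0,\Lambda)$. Strong continuity at $t=0$ is not required. If $\alpha\le\rho$ and $0<\tau<\tau+h\le T$, then
\begin{equation}\label{Sc}
\|S(\tau+h)-S(\tau)\|_{\mathscr L(X_\alpha,X_\rho)}\le C\tau^{\alpha-\rho}\min\{1,h\tau^{-(\alpha\vee1)}\}.
\end{equation}
The first bound follows from \eqref{Sa}. For the second, write the operator as the composition $S(\tau/2)(S(h)-I)S(\tau/2)$, acting along $X_\alpha\to X_1\to X\to X_\rho$. In particular, $S$ is locally Lipschitz continuous from $(0,T]$ to $\mathscr L(X,X_\rho)$.

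For $X$-valued functions $y$ and $g$ of one and two variables, respectively, we set
\begin{align*}
(\hat\delta y)(u,v)&=y(v)-S(v-u)y(u),&&u\le v,\\
(\delta_Sg)(u,r,v)&=S(r-u)[g(u,v)-g(u,r)]-g(r,v),&&u\le r\le v.
\end{align*}
We call a function $k$ \emph{additive} if $k(s,t)=S(t-r)k(s,r)+k(r,t)$ whenever $s\le r\le t$. For instance, $\hat\delta y$ is additive. If $k$ is additive, then for every partition of $[s,t]$,
\begin{equation}\label{add}
k(s,t)=\sum_{i=1}^nS(t-t_i)k(t_{i-1},t_i).
\end{equation}
Finally, $\mathscr C^\kappa([a,b]^2_<;X_\rho)$ is the Banach space of continuous functions $k:[a,b]^2_<\to X_\rho$ such that $\|k(s,t)\|_\rho\le N(t-s)^\kappa$ for some $N$. The least such $N$ is the norm of $k$.

\subsection{A formula for the sewing map}

\begin{proposition}\label{sew}
Let $g:[a,b]^2_<\to X$ be continuous and vanish on the diagonal. Assume that $\|(\delta_Sg)(u,r,v)\|_\beta\le N(v-u)^\mu$ for $a\le u\le r\le v\le b$, where $\mu>1$. Then, for $(s,t)\in[a,b]^2_<$ and $\rho\in[\beta,\beta+1)$, the series
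\begin{equation}\label{M}
M(s,t)=\sum_{h\in2^\Z}\frac1{2h}\int_s^tS(t-r)\,(\delta_Sg)\big(s\vee(r-h),\,r,\,t\wedge(r+h)\big)\,dr
\end{equation}
converges absolutely in $X_\rho$, and
\begin{equation}\label{Mest}
\|M(s,t)\|_\rho\le CN(t-s)^{\mu+\beta-\rho}.
\end{equation}
The function $k_g(s,t):=S(t-s)g(s,t)-M(s,t)$ is additive, and
\begin{equation}\label{Riem}
k_g(s,t)=\lim_{|\Pi|\to0}\sum_{i=1}^nS(t-t_{i-1})g(t_{i-1},t_i)\qquad\text{in }X.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s<t$. By \eqref{Sc}, the integrands in \eqref{M} are continuous from $(s,t)$ to $X_\rho$. By \eqref{Sa}, the sum of the $X_\rho$-norms of the terms is at most
\[
CN\sum_{h\in2^\Z}\frac{\min\{2h,t-s\}^\mu}{2h}\int_s^t(t-r)^{\beta-\rho}dr\le CN(t-s)^{\mu-1}(t-s)^{1+\beta-\rho}.
\]
This proves \eqref{Mest}.

Next, set $G(u,v)=S(t-u)g(u,v)$ for $(u,v)\in[s,t]^2_<$, so that
\[
G(u,v)-G(u,r)-G(r,v)=S(t-r)(\delta_Sg)(u,r,v).
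\]
Let $\overline r$ be the point of $[s,t]$ nearest to $r\in\R$, and define
\[
J_h=\frac1h\int_\R G(\overline r,\overline{r+h})\,dr,\qquad h\in2^\Z.
\]
The integrand is bounded and continuous on $(s-h,t)$, and vanishes elsewhere. By translation invariance,
\[
J_{2h}-J_h=\frac1{2h}\int_\R\big[G(\overline{r-h},\overline{r+h})-G(\overline{r-h},\overline r)-G(\overline r,\overline{r+h})\big]dr.
\]
The bracket vanishes for $r\notin(s,t)$. Hence, $J_{2h}-J_h$ is exactly the term of index $h$ in \eqref{M}, and the series telescopes. For large $h$, the integrand of $J_h$ equals $G(s,t)$ on $[t-h,s]$, which is all of $(s-h,t)$ except for a set of measure $2(t-s)$. Thus $J_h\to G(s,t)=S(t-s)g(s,t)$ as $h\to\infty$, and consequently $J_h\to k_g(s,t)$ as $h\to0$.

An interval of length $h$ contributes to $J_h$ at most $C\sup_{v-u\le h}\|g(u,v)\|_0$, which tends to $0$ with $h$. Discarding $(s-h,s)$ and $(t-h,t)$, we get
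\[
k_g(s,t)=\lim_{h\to0,\ h\in2^\Z}\frac1h\int_s^{t-h}S(t-r)g(r,r+h)\,dr.
\]
If $s<\tau<t$, we may discard $(\tau-h,\tau)$ as well. The two remaining parts converge to $S(t-\tau)k_g(s,\tau)$ and $k_g(\tau,t)$. So $k_g$ is additive.

By \eqref{add}, the sum in \eqref{Riem} differs from $k_g(s,t)$ by $\sum_iS(t-t_i)M(t_{i-1},t_i)$. By \eqref{Mest} with $\rho=\beta$, this has norm at most $CN|\Pi|^{\mu-1}$.
\end{proof}

\subsection{Singular integrands}

Formula \eqref{M} involves only the values of $g$ on $[s,t]^2_<$. Hence, it defines $k_g$ on $(a,b]^2_<$ when the assumptions of Proposition \ref{sew} hold on each compact subinterval of $(a,b]$.

\begin{theorem}\label{sing}
Let $\eta\in(0,1)$, $\mu>1$ and $0\le\alpha-\beta<1$. Set $\nu=\eta\wedge(\mu+\beta-\alpha)$ and fix $\gamma\in[0,\nu)$. Let $g:(a,b]^2_<\to X$ be continuous and satisfy
\begin{align*}
\|g(u,v)\|_\alpha&\le N(u-a)^{-\gamma}(v-u)^\eta,\\
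\|(\delta_Sg)(u,r,v)\|_\beta&\le N(u-a)^{-\gamma}(v-u)^\mu
\end{align*}
for $a<u\le r\le v\le b$. Let $\rho\ge\alpha$ be such that $\kappa:=\nu-\gamma+\alpha-\rho>0$. Then $k_g$ extends to an additive function $[a,b]^2_<\to X_\rho$, which is H\"older continuous with exponent $\kappa/(\alpha\vee1)$ and satisfies
\begin{equation}\label{kest}
\|k_g(s,t)\|_\rho\le CN(t-s)^\kappa,\qquad(s,t)\in[a,b]^2_<.
\end{equation}
\end{theorem}

\begin{proof}
Write $k=k_g$. Proposition \ref{sew}, applied on $[u,v]\subset(a,b]$, gives
\begin{equation}\label{loc}
\|k(u,v)\|_\alpha\le CN(u-a)^{-\gamma}(v-u)^\nu.
\end{equation}
Fix $a<s<t\le b$ and set $\ell_j=2^{-j}(t-s)$. Let $\mathcal W$ be the family of the intervals
\[
[s+\ell_j,s+2\ell_j],\qquad[t-2\ell_j,t-\ell_j],\qquad j\ge2.
\]
Those with $j\le n$, together with $[s,s+\ell_n]$ and $[t-\ell_n,t]$, form a partition of $[s,t]$. By \eqref{loc}, the contribution of the last two intervals to \eqref{add} vanishes as $n\to\infty$. Therefore,
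\begin{equation}\label{W}
k(s,t)=\sum_{[u,v]\in\mathcal W}S(t-v)k(u,v).
\end{equation}
If $[u,v]\in\mathcal W$ has length $\ell_j$, then $u-a\ge\ell_j$ and $t-v\ge\ell_j$. By \eqref{Sa} and \eqref{loc}, its term has $X_\rho$-norm at most $CN\ell_j^{\alpha-\rho}\ell_j^{-\gamma}\ell_j^\nu=CN\ell_j^\kappa$. Summing over $j$, we obtain \eqref{kest} for $s>a$.

It follows that, for $a<r\le s\le t$,
\[
\|k(r,t)-k(s,t)\|_\rho=\|S(t-s)k(r,s)\|_\rho\le CN(s-r)^\kappa.
\]
In the second variable, $k(s,t+h)-k(s,t)=k(t,t+h)+(S(h)-I)k(s,t)$. Set $m=\alpha\vee1$. Applying $S(h)-I$ to \eqref{W} and using \eqref{Sc}, we get
\[
\|k(s,t+h)-k(s,t)\|_\rho\le CNh^\kappa+CN\sum_{j\ge2}\ell_j^\kappa\min\{1,h\ell_j^{-m}\}\le CNh^{\kappa/m},
\]
where we have split the sum at $\ell_j=h^{1/m}$ and used that $0<\kappa<m$. Thus $k$ is H\"older continuous on $(a,b]^2_<$ and extends continuously to $[a,b]^2_<$. Additivity and \eqref{kest} persist as $s\to a$.
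\end{proof}

\begin{remark}\label{same}
In \cite{ALT}, $k_g$ is defined away from $s=a$ as an additive function which differs from $S(t-s)g(s,t)$ by $O((t-s)^\mu)$, and is then extended by continuity. The last paragraph of the proof of Proposition \ref{sew} shows that such a function is given by \eqref{Riem}. So the two definitions agree, and Theorem \ref{sing} with $\rho=\alpha+\varepsilon$ gives \cite[Theorem 2.12]{ALT}, without the restriction $\varepsilon<1+\beta-\alpha$ imposed there.
\end{remark}

When $g(u,v)=(x(v)-x(u))\varphi(u)$, we write
\[
\I_\varphi(s,t)=\int_s^tS(t-r)\varphi(r)dx(r):=k_g(s,t).
\]
By \eqref{Riem} and continuity, $\I_\varphi(s,t)$ is linear in $\varphi$. For the same reason, it depends neither on the exponents nor on the interval $[a,b]\supset[s,t]$ used to construct it.

From now on we fix $\eta\in(0,1)$ and $\alpha\in(1-\eta,1)$. For $\varphi:(a,b]\to X_\alpha$, let $|\varphi|_{\gamma;a,b}$ be the least $N\in[0,\infty]$ such that, for $a<u\le v\le b$,
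\[
\|\varphi(u)\|_\alpha\le N(u-a)^{-\gamma},\qquad\|\varphi(v)-\varphi(u)\|_0\le N(u-a)^{-\gamma}(v-u)^\alpha.
\]

\begin{corollary}\label{cor}
Let $x\in C^\eta([a,b])$, $\gamma\ge0$, $\rho\ge\alpha$ and $\kappa:=\eta-\gamma+\alpha-\rho>0$. If $|\varphi|_{\gamma;a,b}<\infty$, then $\I_\varphi:[a,b]^2_<\to X_\rho$ is additive and $\kappa$-H\"older continuous, and
\[
\|\I_\varphi(s,t)\|_\rho\le C|\varphi|_{\gamma;a,b}(t-s)^\kappa.
\]
\end{corollary}

\begin{proof}
We have
\[
(\delta_Sg)(u,r,v)=(x(v)-x(r))\big[(S(r-u)-I)\varphi(u)-(\varphi(r)-\varphi(u))\big].
\]
By \eqref{Sb}, Theorem \ref{sing} applies with $\beta=0$, $\mu=\eta+\alpha$, $\nu=\eta$ and $N=C|\varphi|_{\gamma;a,b}$.
\end{proof}

\section{Mild solutions}\label{s3}

\subsection{Existence and uniqueness}

\begin{hypotheses}\label{H2}
\begin{enumerate}[\rm(i)]
\item $x\in C^\eta([0,T])$, with $\eta\in(1/2,1)$, and $\alpha\in(1-\eta,1)$.
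\item $\sigma:X\to X$ has a bounded G\^ateaux derivative $\sigma':X\to\mathscr L(X)$.
\item $\sigma(X_\alpha)\subset X_\alpha$, and there are $L>0$ and $\omega\ge0$ such that, for $p,q\in X_\alpha$,
\begin{align*}
\|\sigma(p)\|_\alpha&\le L(1+\|p\|_\alpha),\\
\|\sigma(p)-\sigma(q)\|_\alpha&\le L(1+\|p\|_\alpha+\|q\|_\alpha)^\omega\|p-q\|_\alpha.
\end{align*}
\item Either {\rm(a)} $\sigma'$ is Lipschitz continuous on the bounded subsets of $X$, or {\rm(b)} $\omega\ge1$ and, for $p,q\in X_\alpha$,
\[
\|\sigma'(p)-\sigma'(q)\|_{\mathscr L(X)}\le L(1+\|p\|_\alpha+\|q\|_\alpha)^{\omega-1}\|p-q\|_\alpha.
\]
\end{enumerate}
\end{hypotheses}

As in \cite{ALT}, $Y^\alpha_{\theta-\alpha}(0,T)$ denotes the set of bounded functions $y:[0,T]\to X$ such that $t\mapsto t^{\alpha-\theta}y(t)$ is bounded and continuous from $(0,T]$ to $X_\alpha$, and $\hat\delta y\in\mathscr C^\alpha([0,T]^2_<;X_\alpha)$. The integral in \eqref{mild} is $\I_{\sigma\circ y}(0,t)$.

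\begin{theorem}\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $\theta\in[0,\alpha]$ satisfy
\begin{equation}\label{cond}
\eta>\max\{2\alpha-\theta,\ \omega(\alpha-\theta)\}.
\end{equation}
Then, for each $\psi\in X_\theta$, problem \eqref{pb} has exactly one mild solution in $Y^\alpha_{\theta-\alpha}(0,T)$.
\end{theorem}

\begin{remark}
Theorem 3.5 of \cite{ALT} is case (a) with $\omega=0$. Theorems 3.11 and 3.16 of \cite{ALT} concern cases (a) and (b), respectively,\footnote{Hypotheses 3.10 of \cite{ALT} quote only items (i)--(ii) of Hypotheses 3.2 there. Item (iii), which consists of our conditions (ii) and (iv)(a), is also intended: it is used in the proof of Theorem 3.11.} under the condition $\eta>\alpha+(1+\omega)(\alpha-\theta)$. This threshold is the sum of the two numbers in \eqref{cond}, rather than their maximum.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
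Set
\[
\gamma=\alpha-\theta,\qquad\chi=\max\{\gamma,\omega\gamma-\alpha\},\qquad\varepsilon=\eta-\alpha-\chi.
\]
Condition \eqref{cond} says that $\varepsilon>0$. Let $E$ be the set of functions $y:[0,T]\to X$ with $y(0)=\psi$ and $\hat\delta y\in\mathscr C^\alpha([0,T]^2_<;X_\alpha)$. Denote by $[y]_t$ the norm of $\hat\delta y$ in $\mathscr C^\alpha([0,t]^2_<;X_\alpha)$. We use the identities
\begin{equation}\label{id}
\begin{aligned}
y(u)&=S(u)y(0)+(\hat\delta y)(0,u),\\
y(v)-y(u)&=(\hat\delta y)(u,v)+(S(v-u)-I)y(u).
\end{aligned}
\end{equation}
The first one, with \eqref{Sa} and \eqref{Sc}, shows that $E=\{y\in Y^\alpha_{\theta-\alpha}(0,T):y(0)=\psi\}$. It also shows that $\hat\delta$ is a bijection from $E$ onto the closed subspace of additive elements of $\mathscr C^\alpha([0,T]^2_<;X_\alpha)$. So $E$ is complete for the distance $[y-z]_T$.

\smallskip
{\em Step 1}. Let $y,z\in E$ and $t\in(0,T]$. We claim that
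\begin{align}
|\sigma\circ y|_{\gamma;0,t}&\le C(1+[y]_t),\label{growth}\\
|\sigma\circ y-\sigma\circ z|_{\chi;0,t}&\le C_R[y-z]_t\qquad\text{if }[y]_T,[z]_T\le R,\label{lip}
\end{align}
where $C_R$ may also depend on $R$. Put $w=y-z$, so that $w(0)=0$, and let $0<u\le v\le t$. From \eqref{id}, \eqref{Sa} and \eqref{Sb} we obtain
\begin{equation}\label{basic}
\|y(u)\|_0+|y|_{\gamma;0,t}\le C(1+[y]_t),\qquad\|w(u)\|_\alpha\le u^\alpha[w]_t,\qquad|w|_{0;0,t}\le C[w]_t.
\end{equation}
Estimate \eqref{growth} follows, since $\sigma$ is Lipschitz continuous on $X$ and grows at most linearly on $X_\alpha$.

Now let $\varphi=\sigma\circ y-\sigma\circ z$. By Hypothesis \ref{H2}(iii) and \eqref{basic},
\[
\|\varphi(u)\|_\alpha\le C_Ru^{\alpha-\omega\gamma}[w]_t\le C_Ru^{-\chi}[w]_t.
\]
With $\xi=y(v)-y(u)$, we have
\begin{equation}\label{four}
\begin{aligned}
\varphi(v)-\varphi(u)={}&\big[\sigma(z(u)+\xi)-\sigma(z(v))\big]\\
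&+\int_0^1\big[\sigma'(y(u)+r\xi)-\sigma'(z(u)+r\xi)\big]\xi\,dr.
\end{aligned}
\end{equation}
Since $z(u)+\xi-z(v)=w(v)-w(u)$, the first bracket has $X$-norm at most $C[w]_t(v-u)^\alpha$. The two arguments of $\sigma'$ differ by $w(u)$, and are bounded by $C_R$ in $X$ and by $C_Ru^{-\gamma}$ in $X_\alpha$. So the operator in the second bracket has norm at most $C_R[w]_t$ in case (a), and at most $C_Ru^{\alpha-(\omega-1)\gamma}[w]_t$ in case (b). As $\|\xi\|_0\le C_Ru^{-\gamma}(v-u)^\alpha$, in both cases
\[
\|\varphi(v)-\varphi(u)\|_0\le C_Ru^{-\chi}(v-u)^\alpha[w]_t.
\]
This proves \eqref{lip}.

\smallskip
{\em Step 2}. Let $h>0$, and let $\varphi$ be any function such that $|\varphi|_{\chi;0,t}\le Ne^{t/h}$ for all $t\in(0,T]$. Corollary \ref{cor}, applied on $[0,v]$ with $\rho=\alpha$, gives
\[
\|\I_\varphi(u,v)\|_\alpha\le CNe^{v/h}(v-u)^{\alpha+\varepsilon},\qquad0\le u<v\le T.
\]
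Cut $[s,t]$ at those of the points $t-h,t-2h,\dots$ which lie in $(s,t)$. Each piece has length at most $h\wedge(t-s)$, so \eqref{add} yields
\begin{equation}\label{exp}
\|\I_\varphi(s,t)\|_\alpha\le CNh^\varepsilon(t-s)^\alpha\sum_{j\ge0}e^{t/h-j}\le CNh^\varepsilon e^{t/h}(t-s)^\alpha,
\end{equation}
with $C$ independent of $h$.

\smallskip
{\em Step 3}. For $y\in E$, set $(\Gamma y)(t)=S(t)\psi+\I_{\sigma\circ y}(0,t)$. By \eqref{growth} and Corollary \ref{cor}, the integral is well defined and $\hat\delta\Gamma y=\I_{\sigma\circ y}$. Since $\eta-\gamma>\alpha$, the operator $\Gamma$ maps $E$ into itself. Its fixed points are the mild solutions in $Y^\alpha_{\theta-\alpha}(0,T)$. Put
\[
\langle y\rangle_h=\sup_{0<t\le T}e^{-t/h}[y]_t.
\]
For each $h>0$, the distance $\langle y-z\rangle_h$ is equivalent to $[y-z]_T$. Since $\chi\ge\gamma$, estimates \eqref{growth}, \eqref{lip} and \eqref{exp} give
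\[
\langle\Gamma y\rangle_h\le Ch^\varepsilon(1+\langle y\rangle_h),\qquad\langle\Gamma y-\Gamma z\rangle_h\le C_Rh^\varepsilon\langle y-z\rangle_h,
\]
the second inequality being valid when $[y]_T,[z]_T\le R$.

Choose $h_0$ with $Ch_0^\varepsilon\le1/2$. The closed set $B=\{y\in E:\langle y\rangle_{h_0}\le1\}$ contains $S(\cdot)\psi$. By the first inequality, $B$ is invariant under $\Gamma$ and contains every fixed point of $\Gamma$. On $B$ we have $[y]_T\le R:=e^{T/h_0}$. Now choose $h_1$ with $C_Rh_1^\varepsilon\le1/2$. Then $\Gamma$ is a contraction of $B$ for the distance $\langle y-z\rangle_{h_1}$. It therefore has exactly one fixed point in $B$, and hence in $E$.
\end{proof}

\subsection{Regularity of the solution}

\begin{proposition}\label{reg}
Let $y$ be the solution given by Theorem \ref{main} and let $\rho\in[\alpha,\eta+\alpha)$. Then $y\in C^{\eta+\alpha-\rho}_{\rm loc}((0,T];X_\rho)$ and
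\[
\|y(t)\|_\rho\le Ct^{\theta-\rho},\qquad t\in(0,T].
\]
In particular, $y(t)\in D(A)$ for $t\in(0,T]$.
\end{proposition}

\begin{proof}
Fix $\tau\in(0,T)$. Since $y\in B$, estimates \eqref{growth} and \eqref{basic} give $\|y(\tau)\|_\alpha+|\sigma\circ y|_{0;\tau,T}\le C\tau^{\theta-\alpha}$. Write
\[
y(t)=S(t-\tau)y(\tau)+\I_{\sigma\circ y}(\tau,t),\qquad t\in(\tau,T].
\]
By \eqref{Sa} and \eqref{Sc}, the first term is locally Lipschitz continuous in $X_\rho$, with norm at most $C(t-\tau)^{\alpha-\rho}\tau^{\theta-\alpha}$. By Corollary \ref{cor} on $[\tau,T]$ with $\gamma=0$, the second term is $(\eta+\alpha-\rho)$-H\"older continuous in $X_\rho$, with norm at most $C\tau^{\theta-\alpha}$. The first assertion follows because $\tau$ is arbitrary. For the estimate, take $\tau=t/2$.
\end{proof}

\begin{remark}
This recovers \cite[Propositions 3.7 and 3.12]{ALT} and the regularity part of \cite[Theorem 3.16]{ALT}, with one correction. There, the H\"older exponent $\eta+\alpha-\rho$ is also stated for $\rho\in[\eta+\alpha-1,\alpha)$. In that range we get $y\in C^\eta_{\rm loc}((0,T];X_\rho)$ by embedding, and no larger exponent holds in general. Indeed, if $X_\lambda=\R$ for all $\lambda$, $A=0$ and $\sigma\equiv1$, then $y=\psi+x-x(0)$.
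\end{remark}

\begin{example}
Let $A$ be the Laplacian on $X=C_b(\R^d)$, and let $\sigma(f)=\hat\sigma\circ f$ with $\hat\sigma\in C^2_b(\R)$. This is a case of \cite[Example 3.14]{ALT}: for $\alpha\in(0,1/2)$ one has $X_\alpha=C_b^{2\alpha}(\R^d)$, and $\sigma$ satisfies Hypotheses \ref{H2}(ii), (iii) and (iv)(a) with $\omega=1$. Taking $\alpha=1/3$ and $\theta=0$ in Theorem \ref{main} and Proposition \ref{reg}, we obtain a solution with values in $D(A)$ for $t>0$, for every $\psi\in C_b(\R^d)$ and every $\eta>2/3$. For the same data, the condition in \cite{ALT} requires $\eta>3/4$.
\end{example}

\end{document}
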